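# A short proof of the Kolaczyk–Nowak risk bounds, without quantization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolaczyk and Nowak showed that three multiscale penalized likelihood estimators are nearly minimax over bounded-variation and Besov balls, for Gaussian, Poisson and multinomial data. We prove all nine cases by one elementary argument. Averaging the data between the jumps of the estimator and of one fixed competitor leaves their likelihood ratio unchanged. After this averaging, the scalar Chernoff bound and Jensen's inequality suffice. The proof applies to the estimators as defined, with no quantization of their values, and it improves the logarithmic factor for dyadic partitioning.

## 1. The theorem

The main result of Kolaczyk and Nowak [KN] is their risk bound: Theorem 4, with its squared-error form (Corollary 1) and its Besov form (Theorem 6). We state it in terms of the mean vector of the data.

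**Models.** Let $N\ge3$. For an integrable function $f$ on $[0,1]$ put
$$\mu(f)_i=rN\int_{i/N}^{(i+1)/N}f,\qquad 0\le i<N .$$
We observe $X$ with mean $\mu=\mu(f)$ in one of three models.

- **(G)** The $X_i$ are independent Gaussians with known variance, scaled to be $1$, and $r=1$.
- **(P)** The $X_i$ are independent Poisson variables, and $r=1$.
- **(M)** $X$ is multinomial with $n$ trials and probabilities $\mu/n$. Here $\int f=1$, and $r=n/N$ is bounded away from $0$ and $\infty$.

In (P) and (M) we assume $0<c\le f\le C$. A *candidate* is a possible mean vector $u$: arbitrary in (G), nonnegative in (P), and nonnegative with sum $n$ in (M). Its likelihood is $p_u$.

**Function classes.** The class $\mathcal F$ consists of the functions that satisfy the constraints of the model and lie in one of the following balls.

- *Bounded variation:* the total variation of $f$ is at most $R$. In this case put $\xi=p=1$.
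- *Besov:* $\|h^{-\xi}\omega_p(f,h)\|_{L^q((0,1),\,dh/h)}\le R$, where $0<\xi<1$, $1\le p<\infty$, $1/p<\xi+1/2$, $q>0$, and
$$\omega_p(f,h)=\sup_{0<s\le h}\|f(\cdot+s)-f\|_{L^p[0,1-s]}.$$

**Estimators.** Fix $\gamma\ge3/2$. The estimator $\hat\mu$ is a measurable minimizer, over candidates, of
$$-\log p_u(X)+\Lambda(u),\qquad \Lambda(u)=2\gamma\,\#(u)\log N. \tag{1}$$
There are three choices of the count $\#(u)$.

- **Thresholding (T):** the number of nonzero dyadic Haar wavelet coefficients of $u$.
- **Recursive dyadic partitioning (RDP):** the least number of successive bisections that produce a partition on whose cells $u$ is constant.
- **Recursive partitioning (RP):** the same, with arbitrary split points.

As in [KN], $N$ is a power of $2$ for the dyadic estimators. The definitions in [KN] can also be read as charging, in RDP and RP, only the splits whose (possibly unbalanced) Haar coefficient is nonzero. Our proof covers both readings.

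**Loss.** We use the losses of [KN, Corollary 1]:
$$d(u,v)=\tfrac14\|u-v\|^2\ \text{ in (G)},\qquad d(u,v)=\|\sqrt u-\sqrt v\|^2\ \text{ in (P) and (M)}.$$
The affinity $\int\sqrt{p_up_v}$ equals $e^{-d/2}$ in (G) and (P), and $(1-d/(2n))^n$ in (M). Both are at least $1-d/2$, so
$$H^2(p_u,p_v):=\int(\sqrt{p_u}-\sqrt{p_v})^2\le d(u,v). \tag{2}$$

Throughout, $A$ denotes a positive constant that may change from line to line. It depends only on $\gamma$, the parameters of $\mathcal F$, and the bounds on $r$.

> **Theorem 1.** For each of the three models and each of the three estimators,
> $$\sup_{f\in\mathcal F}\frac1N\,E\,d(\hat\mu,\mu)\le A\Big(\frac{\log N}{N}\Big)^{2\xi/(2\xi+1)} .$$
> By (2), the same bound holds with $H^2(p_{\hat\mu},p_\mu)$ in place of $d(\hat\mu,\mu)$.

For bounded variation the exponent is $2/3$. Theorem 1 contains Theorem 4, Corollary 1 and the upper bounds of Theorem 6 in [KN]. For RDP, their bound has $\log^2N$ in place of $\log N$.

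It is important to prove the bound for $d$. Theorem 4 of [KN] is printed for the risk $N^{-1}EH^2(p_{\hat\mu},p_\mu)$, which is at most $2/N$ for every estimator. Its substance is therefore the form given in their Corollary 1. For the same reason, their minimax lower bound (Theorem 5) cannot hold with the printed normalization. Section 5 proves it for $d$.

## 2. Previous work and what is new

The proof in [KN] uses the Li–Barron risk bound for a finite list of densities [LB], in the tradition of [BC]. It restricts the candidate values to a grid, verifies a Kraft inequality, and imports theorems on best $m$-term Haar approximation. It then treats the models in turn, to keep the approximant positive, round it, and restore its total mass. The estimator analysed is thus a quantized version of (1), whose construction uses $c$ and $C$, as noted in [BB]. Willett and Nowak [WN] extend this approach to piecewise polynomials.

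Other work avoids quantizing the estimator in related settings.

- For Gaussian data, oracle inequalities of this kind are classical [D, BM].
- The method of [BHLL, CB] allows continuous parameters, after one constructs a countable cover and verifies a comparison inequality for it.
- Cleynen and Lebarbier [CL], following Castellan, treat penalized Poisson segmentation. They use a three-term decomposition and Bernstein's inequality for a truncated chi-square statistic. They require segments of length at least a multiple of $\log^2N$, a restriction absent from (1).
- Baraud and Birgé [BB] need no bounds $c,C$, but study a different estimator, selected by pairwise tests.

The new ingredient here is the proof of Proposition 2, an oracle inequality for the exact penalized likelihood estimator in all three models. Its only assumption on the penalty is a charge of at least $\log N$ per jump. It uses no grid or cover, no truncation or exceptional event, and no minimum segment length. One competitor, made of cell averages, then serves in all nine cases. No result of [KN] and no external oracle inequality or approximation theorem is used.

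Several ideas are borrowed. Passing to the common refinement of two partitions appears in [BB]. Its Gaussian analogue, projection on the sum of two models followed by a chi-square bound, is standard; see [CB] for an instance. The change of measure is the Donsker–Varadhan inequality. The competitor comes from the Birman–Solomjak splitting rule [BS], which is known to lose no logarithm [CDDD]. Section 5 uses Assouad's method [As]. We prove what we need from each.

## 3. The oracle inequality

Let $q_u$ be the density of *independent* coordinates with means $u$: Gaussian in (G), and Poisson in both (P) and (M). On the sample space of $X$, every candidate satisfies $p_u=e^\kappa q_u$, where
$$\kappa=0\ \text{ in (G) and (P)},\qquad \kappa=\log(n!\,e^n/n^n)\le1+\tfrac12\log n\ \text{ in (M)}.$$

For scalars put
$$K(x,u)=\tfrac12(x-u)^2\ \text{ in (G)},\qquad K(x,u)=x\log\frac xu-x+u\ \text{ in (P) and (M)}.$$
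In the second case $K(0,u)=u$, and $K(x,0)=\infty$ for $x>0$. For vectors, sum over the coordinates. Then $K\ge0$, and $-\log q_u(x)$ equals $K(x,u)$ plus a function of $x$ alone. We need two facts.

First, for all $x,u,v$,
$$d(u,v)\le K(x,u)+K(x,v). \tag{3}$$
Indeed, the right side equals $d(u,v)+2K(x,w)$, where $w=(u+v)/2$ in (G) and $w_i=\sqrt{u_iv_i}$ otherwise. Taking $x=u$ gives $d(u,v)\le K(u,v)$.

Second, let $\bar Y$ be the average of $m$ independent Gaussian or Poisson variables with mean $s$, and let $V=mK(\bar Y,s)$. The Chernoff bound gives $P(\bar Y\ge y)\le e^{-mK(y,s)}$ for $y\ge s$, and the same bound on $P(\bar Y\le y)$ for $y\le s$. (This is Markov's inequality for the likelihood ratio of mean $y$ to mean $s$.) Hence $P(V>z)\le2e^{-z}$, and
$$Ee^{5V/6}\le1+\int_0^\infty\tfrac56e^{5z/6}\cdot2e^{-z}\,dz=11. \tag{4}$$

Write $J(u)=\{1\le i<N:u_i\ne u_{i-1}\}$ for the set of jumps of $u$.

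> **Proposition 2.** Let $\Lambda$ be any penalty with $\Lambda(u)\ge|J(u)|\log N$ for all candidates $u$, and let $\hat\mu$ minimize $-\log p_u(X)+\Lambda(u)$. For every fixed candidate $t$, with positive entries in (P) and (M),
> $$E\,d(\hat\mu,\mu)\le14K(\mu,t)+38\Lambda(t)+162N^{1/3}+12\kappa .$$

*Proof.* We may assume $\Lambda(t)<\infty$. For $S\subseteq\{1,\dots,N-1\}$, cut the index set into blocks just before each index in $S\cup J(t)$. Let $x^S$ be the vector obtained by averaging $x$ on each block. Define
$$W_S(x)=K(x^S,t),\qquad Z(x)=\sum_S N^{-2|S|/3}\,e^{5W_S(x)/6}.$$

*Step 1: average the data.* Take $S=J(\hat\mu)$. Both $\hat\mu$ and $t$ are constant on each block, so their log-likelihood ratio $K(X,\hat\mu)-K(X,t)$ depends on $X$ only through the block sums. It is therefore unchanged when $X$ is replaced by $X^S$. (In (P) and (M), a block on which $\hat\mu=0$ contains no counts, so all terms are finite.) Comparing the criterion at $\hat\mu$ and at $t$ gives
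$$K(X^S,\hat\mu)\le W_S(X)+\Lambda(t)-|S|\log N .$$
By (3) and $K\ge0$,
$$
\begin{aligned}
d(\hat\mu,t)&\le W_S(X)+4K(X^S,\hat\mu)\\
&\le4\Lambda(t)+5W_S(X)-4|S|\log N\\
&\le4\Lambda(t)+6\log Z(X).
\end{aligned} \tag{5}
$$

*Step 2: integrate under $q_t$.* For fixed $S$ there are at most $|S|+|J(t)|+1$ blocks. Under $q_t$, their contributions to $W_S$ are independent, and each satisfies (4). By the binomial theorem,
$$\int Zq_t\le11^{|J(t)|+1}\big(1+11N^{-2/3}\big)^{N-1}\le11^{|J(t)|+1}e^{11N^{1/3}}. \tag{6}$$

*Step 3: change measure.* The variable $\log(p_\mu/q_t)(X)=\kappa+K(X,t)-K(X,\mu)$ is affine in $X$, so its mean is $\kappa+K(\mu,t)$. By Jensen's inequality,
$$E\log Z=E\log\frac{p_\mu}{q_t}+E\log\frac{Zq_t}{p_\mu}\le\kappa+K(\mu,t)+\log\int Zq_t. \tag{7}$$

Combine (5)–(7), using $6\log11<15$ and $|J(t)|\le\Lambda(t)$:
$$E\,d(\hat\mu,t)\le6K(\mu,t)+19\Lambda(t)+81N^{1/3}+6\kappa .$$
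Finally, $\sqrt d$ is a metric, so $d(\hat\mu,\mu)\le2d(\hat\mu,t)+2K(\mu,t)$. ∎

## 4. One competitor for all cases

> **Lemma 3.** Let $f\in\mathcal F$ and $0<\varepsilon\le1$. There is a partition of $[0,1)$, obtained by $k\le A\varepsilon^{-2/(2\xi+1)}$ successive bisections, such that the function $g$ equal to the average of $f$ on each cell satisfies $\|f-g\|_2^2\le(k+1)\varepsilon^2$.

*Proof.* Since $\omega_2\le\omega_p$ for $p>2$, we may assume $p\le2$. Put $\delta=p(\xi+\frac12)-1>0$. For a dyadic interval $I$, let $e(I)$ be the $L^2(I)$ distance from $f$ to its average on $I$. We claim that
$$\sum_{|I|=2^{-j}}e(I)^p\le A2^{-j\delta}\qquad(j\ge0). \tag{8}$$

For bounded variation this is immediate, because $e(I)\le|I|^{1/2}\operatorname{Var}_I(f)$ and $\delta=1/2$.

For a Besov ball, monotonicity of $\omega_p$ gives $\omega_p(f,h)\le Ah^\xi$ for $h\le1/2$. With $I^-$ the left half of $I$, the Haar coefficient of $f$ on $I$ is
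$$\beta_I=|I|^{-1/2}\int_{I^-}\big(f(x+|I|/2)-f(x)\big)\,dx .$$
Hölder's inequality gives
$$\sum_{|I|=2^{-j}}|\beta_I|^p\le2^{-j(p/2-1)}\,\omega_p(f,2^{-j-1})^p\le A2^{-j\delta}.$$
By Parseval's identity and $p\le2$, we have $e(I)^p\le\sum_{I'\subseteq I}|\beta_{I'}|^p$. Summing a geometric series over the levels proves (8).

Now start from $[0,1)$ and bisect a cell whenever $e(I)>\varepsilon$. By (8), the number of bisections is
$$k\le\sum_{j\ge0}\min\{2^j,\ A\varepsilon^{-p}2^{-j\delta}\}\le A\varepsilon^{-p/(1+\delta)}=A\varepsilon^{-2/(2\xi+1)}.$$
For the second inequality, split the sum at $2^j=\varepsilon^{-p/(1+\delta)}$. Each of the $k+1$ final cells has $e(I)\le\varepsilon$. ∎

**Proof of Theorem 1.** For every estimator and under either reading of the count, $u$ is a constant plus a combination of at most $\#(u)$ Haar vectors. A Haar vector, balanced or not, has at most three jumps. Hence
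$$\Lambda(u)\ge3\,\#(u)\log N\ge|J(u)|\log N,$$
and Proposition 2 applies.

Take $g$ from Lemma 3 with $\varepsilon^2=(\log N)/N$, and put $t=\mu(g)$. Averaging preserves lower bounds and integrals. Thus $t$ is a candidate, and $t_i\ge rc$ in (P) and (M). In these two models, $\log z\le z-1$ gives $K(x,y)\le(x-y)^2/y$. So in all three models, by Cauchy–Schwarz on each sampling interval,
$$K(\mu,t)\le A\|\mu-t\|^2\le AN\|f-g\|_2^2\le A(k+1)\log N .$$

Also $\#(t)\le2k$. For T and RDP, use those of the $k$ bisections that split an interval longer than $1/N$. For RP with arbitrary $N$, each breakpoint of $g$ creates at most two jumps of $t$, and we split at these jumps. Thus $\Lambda(t)\le4\gamma k\log N$.

Since $\kappa\le A\log N$, Proposition 2 gives
$$E\,d(\hat\mu,\mu)\le A\big((k+1)\log N+N^{1/3}\big)\le AN\Big(\frac{\log N}{N}\Big)^{2\xi/(2\xi+1)}.$$
The last step uses $k\le A(N/\log N)^{1/(2\xi+1)}$ and $\xi\le1$. ∎

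**Remarks.**

1. The proof compares $\hat\mu$ only with $t$. If the criterion is minimized only to within $1$, the bound in Proposition 2 increases by $8$. This covers the convention that candidates must be strictly positive, under which a minimizer need not exist.
2. Quantized estimators are covered by setting $\Lambda=\infty$ off the allowed set. That set need only contain a vector $t'$, constant on the same cells as $t$, with $\|t'-t\|_\infty=O(N^{-1/2})$, and bounded away from zero in (P) and (M). Then $\|t'-t\|^2=O(1)$, and the proof goes through with $t'$.

## 5. The lower bound

This section is not needed for Theorem 1. It supplies the lower bounds of [KN, Theorems 5 and 6] for the loss $d$, and so completes the proof of near-optimality. Assume $c<C$ in (P) and $c<1<C$ in (M); otherwise there is nothing to estimate.

> **Theorem 4.** In all three models, for all large $N$, every estimator $\tilde\mu$ satisfies
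> $$\sup_{f\in\mathcal F}\frac1N\,E\,d(\tilde\mu,\mu)\ge A^{-1}N^{-2\xi/(2\xi+1)}.$$

*Proof.* Take $a=0$ in (G), $a=(c+C)/2$ in (P), and $a=1$ in (M). Put
$$\ell=\lceil N^{2\xi/(2\xi+1)}\rceil,\qquad h=2\ell/N,\qquad m=\lfloor1/h\rfloor .$$
For $s\in\{-1,1\}^m$ and a constant $\eta>0$, define
$$f_s(x)=a+\eta h^\xi s_j\sin(2\pi x/h)\quad\text{on }[(j-1)h,jh),\quad 1\le j\le m,$$
and $f_s=a$ on $[mh,1]$. Then $\int f_s=a$ and
$$|f_s(x+y)-f_s(x)|\le2\pi\eta h^\xi\min(1,|y|/h).$$
So the total variation (if $\xi=1$) or the Besov seminorm (if $\xi<1$) is at most $A\eta$. For small $\eta$, every $f_s$ lies in $\mathcal F$.

Write $\mu^s=\mu(f_s)$, and let $s,s'$ differ only in the $j$th sign. Then $\mu^s$ and $\mu^{s'}$ differ only on the $j$th group of $2\ell$ coordinates. The absolute differences there are at most $2r\eta h^\xi$, and their average is $(4/\pi)r\eta h^\xi$. In (P) and (M) all means lie in $[rc,rC]$. Hence in every model
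$$D:=d(\mu^s,\mu^{s'})\asymp\eta^2\ell h^{2\xi}\asymp\eta^2 .$$
Fix $\eta$ so small that $D\le1$. By Cauchy–Schwarz and (2),
$$\int\min(p_{\mu^s},p_{\mu^{s'}})\ge\frac12\Big(\int\sqrt{p_{\mu^s}p_{\mu^{s'}}}\Big)^2\ge\frac18 .$$

Let $d_j$ be the part of $d$ that comes from the $j$th group. Pointwise, $d_j(\tilde\mu,\mu^s)+d_j(\tilde\mu,\mu^{s'})\ge D/2$. Therefore
$$E_s\,d_j(\tilde\mu,\mu^s)+E_{s'}\,d_j(\tilde\mu,\mu^{s'})\ge D/16 .$$
Averaging over $s$ and summing over $j$ shows that some $f_s$ has $E\,d(\tilde\mu,\mu^s)\ge m/A$. Since $m\asymp N^{1/(2\xi+1)}$, the theorem follows. ∎
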